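\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.4cm]{geometry}

\title{Dimensional reduction and reflection matrices \\ for topological insulators with a mobility gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Gg}{{\cal G}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Exp}{{\rm Exp}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diag}{{\rm diag}}
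\newcommand{\HH}{\widehat{H}}
\newcommand{\GH}{\widehat{G}}
\newcommand{\VH}{\widehat{V}}
\newcommand{\QH}{\widehat{Q}}

\begin{document}

\maketitle

\vspace{-1.5cm}

\begin{abstract}
Schulz-Baldes and Toniolo expressed the strong invariant of a gapped, weakly disordered insulator through the Cayley transform of its boundary Green matrix. Here the identity is proved for every covariant finite range Hamiltonian with a spectral gap. For independent disorder it is also proved when the Fermi level only lies in a mobility gap. The Cayley transform then still has a unitary limit on the real axis, whose matrix elements decay exponentially in the mean. This gives a bulk-boundary correspondence and a scattering formula in the localized regime in all even dimensions. Weak invariants and chiral systems in odd dimensions are covered as well.
\end{abstract}

\section{Introduction}

The invariants of a topological insulator are defined through all the occupied states of the bulk. It is nevertheless expected that they can be read off on the boundary and at the Fermi energy alone, either from a reflection matrix \cite{FHA} or from a boundary Green matrix \cite{PBO}. After results for two-dimensional systems and pumps \cite{BGO,ASV}, such a dimensional reduction was proved in every even dimension by Schulz-Baldes and Toniolo \cite{ST}. Their theorem concerns nearest neighbor Hamiltonians $H_0+\lambda H_1$ with a spectral gap at the Fermi level $\mu$. It requires that $H_0$ is periodic along the boundary, that $\lambda$ is small and that the hopping perpendicular to the boundary is invertible, and it is stated at a complex energy $\mu+\imath\delta$. The behavior of the limit $\delta\downarrow0$ in a mobility gap is posed as an open question in Section~2.4 of \cite{ST}. This paper removes the restrictions just listed and answers that question for independent disorder.

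To state the result, let $\HH$ be the restriction of $H$ to $\ell^2(\ZM^{d-1}\times\NM,\CM^L)$. Let $N\geq1$ be a bound on the range of $H$ in the $d$th direction, so that $N=1$ is allowed for nearest neighbor models. Denote by $\Pi$ the restriction map to the boundary layer $\Sigma=\ZM^{d-1}\times\{1,\ldots,N\}$. For $\Im m(z)>0$ set
$$
\GH^z\;=\;\Pi(\HH-z)^{-1}\Pi^*\;,
\qquad
\VH^z\;=\;(\GH^z-\imath\,\one)(\GH^z+\imath\,\one)^{-1}\;.
$$
The Chern numbers and their sign conventions are fixed in Section~\ref{sec-Setup}.

\begin{theo}
\label{theo-Main}
Let $d$ be even, $H$ a covariant family of finite range Hamiltonians on $\ell^2(\ZM^d,\CM^L)$ and $P=\chi(H\leq\mu)$. Assume one of the following:

\vspace{.1cm}

\noindent {\rm (SG)} $g=\dist(\mu,\sigma(H))>0$.

\vspace{.1cm}

\noindent {\rm (MG)} $H$ depends locally on i.i.d.\ random variables and satisfies the Aizenman-Molchanov bound at the energy $\mu$, as spelled out in {\rm Section~\ref{sec-MG}}.

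\vspace{.1cm}

\noindent Then almost surely $\VH^{\mu+\imath\delta}$ converges strongly to a unitary $\VH^\mu$ as $\delta\downarrow0$. Its matrix elements satisfy $\EM\,\|\VH^\mu(x,y)\|\leq Ce^{-c|x-y|}$ for some $C,c>0$, and
\begin{equation}
\label{eq-Main}
\Ch_d(P)\;=\;-\,\Ch_{d-1}(\VH^\mu)\;.
\end{equation}
Under {\rm (SG)} the convergence is in norm, and \eqref{eq-Main} also holds with $\VH^{\mu+\imath\delta}$ in place of $\VH^\mu$ whenever $0<\delta<g^2(1+2g+\|H\|^2)^{-1}$.
\end{theo}

The case (SG) is proved in Section~\ref{sec-Gap} and contains Theorem~1 of \cite{ST}. The case (MG) is the main contribution and occupies Section~\ref{sec-Mobility}. Its hypothesis concerns only the bulk operator, and only one energy. Passing to the real axis is essential there, since $\VH^{\mu+\imath\delta}$ can fail to be invertible for all small $\delta>0$, see the example in Section~\ref{sec-Limit}. In both cases the proof also gives the corresponding identities for the weak invariants which involve the $d$th direction, in any dimension.

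Let us compare with what is known in a mobility gap. The bulk invariant is well-defined and integer \cite{BES,AG,PLB}. For $d=2$, Elgart, Graf and Schenker \cite{EGS} showed that it equals a regularized edge conductance. Other two-dimensional versions use Fredholm indices \cite{BSS} or finite samples \cite{AQ}. Recently Becker and Yang \cite{BY} obtained an edge index for an unregularized function of $\HH$, again for $d=2$, and deduced absolutely continuous edge spectrum. Chiral chains are treated in \cite{GS}, and one-dimensional weak winding numbers of chiral systems in \cite{SSt}. In arbitrary dimension, Stoiber \cite{Sto} proved that an interface between different strong phases cannot have a mobility gap. We are not aware of an earlier equality between a strong bulk invariant and a boundary invariant in a mobility gap for $d\geq3$. Formula \eqref{eq-Main} under (MG) appears to be new for $d=2$ as well.

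\vspace{.2cm}

The second result concerns the scattering set-up of \cite{ST}, in which a perfectly conducting wire is attached to every boundary site. It is proved in Section~\ref{sec-Scat}.

\begin{theo}
\label{theo-Scat}
Let the assumptions of {\rm Theorem~\ref{theo-Main}} hold with $N=1$. Then almost surely the reflection matrix $R^\mu$ at the real energy $\mu$ exists and is unitary. It satisfies $\EM\,\|R^\mu(x,y)\|\leq Ce^{-c|x-y|}$ and
$$
\Ch_d(P)\;=\;-\,\Ch_{d-1}(R^\mu)\;.
$$
\end{theo}

A counterpart for chiral systems was announced without proof in \cite{ST}. The following version, which includes the mobility gap, is proved in Section~\ref{sec-Chiral}.

\begin{theo}
\label{theo-Chiral}
Let $d\geq3$ be odd and let $H$ be covariant and of finite range. Suppose that $JHJ=-H$ for $J=\diag(\one,-\one)$ on $\CM^{L/2}\oplus\CM^{L/2}$, and that {\rm (SG)} or {\rm (MG)} holds at $\mu=0$. Let $U_F$ be the Fermi unitary, namely the lower left entry of $\one-2P$. Then $\VH^0$ exists and decays as in {\rm Theorem~\ref{theo-Main}}, the operator $\QH=\frac12(\one+J\VH^0)$ is an orthogonal projection, and
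$$
\Ch_d(U_F)\;=\;-\,\Ch_{d-1}(\QH)\;.
$$
\end{theo}

The proofs start by writing $\VH^z$ in terms of the half-space Hamiltonian with an absorbing boundary. This is the Mahaux-Weidenm\"uller or Fisher-Lee form of a scattering matrix \cite{MW,FL}. A state which suffers no absorption vanishes on $\Sigma$ and therefore solves the bulk equation. In a spectral gap, a quantitative version of this remark and a convexity argument suffice. In a mobility gap two further steps are needed. The first shows that the absorbing operator inherits the localization of the bulk, even though $\HH$ may have extended boundary states. It is an estimate of Agmon type \cite{Agm} with a random weight that is constant around the bulk resonances. The second transfers the identity from the gapped case by means of periodized disorder configurations, which are gapped with high probability. Such periodizations are familiar from the numerical computation of bulk invariants \cite{Pro}. Both steps use the independence of the disorder, and nothing is claimed for general ergodic disorder without a spectral gap.

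\vspace{.2cm}

\noindent {\bf Notations:} On $\ZM^d$ we use the maximum norm $|x|$, and $\Lambda_\ell(x)=\{y:|y-x|\leq\ell\}$. The evaluation at the site $x$ is $\pi_x$, and $A(x,y)=\pi_xA\pi_y^*$. Vectors on the half-space $\ZM^{d-1}\times\NM$, with $\NM=\{1,2,\ldots\}$, are extended by zero. The projection onto the half-space is $\widehat{\chi}$ and that onto $\Sigma$ is $\Gamma=\Pi^*\Pi$. Constant $L\times L$ matrices act site by site. Scalar products are linear in the second argument. The positive constants $C,c$ may change from line to line.

\section{Dimensional reduction in a spectral gap}
\label{sec-Gap}

\subsection{Covariant Hamiltonians and their Chern numbers}
\label{sec-Setup}

The framework is that of \cite{PS,ST}. Let $\Omega$ be a compact metric space with a continuous $\ZM^d$-action $T$ and an invariant ergodic probability measure $\PM$ with expectation $\EM$. There is no loss in assuming that $\PM$ has full support. A family $A=(A_\omega)_{\omega\in\Omega}$ is covariant if $U(a)A_\omega U(a)^*=A_{T^a\omega}$ for the (possibly magnetic) translations $U(a)$. For operators over the half-space or over $\Sigma$, this is only required for $a\in\ZM^{d-1}\times\{0\}$.

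The Hamiltonian $H$ is a selfadjoint covariant family whose matrix elements $H_\omega(x,y)$ are continuous in $\omega$. They vanish if $|x-y|>r$ or if $|x_d-y_d|>N$, where we take $r\geq N$. The almost sure spectrum $\sigma(H)$ contains $\sigma(H_\omega)$ for every $\omega$. From here on $d\geq2$ may have either parity.

Set $\partial_jA=\imath[A,X_j]$ with the position operators $X_j$, and
$$
\Tt(A)\;=\;\sum_{x_0\in O}\EM\;\Tr\,A(x_0,x_0)\;,
$$
where $O=\{0\}$ for operators over $\ZM^d$ and $O=\{0\}\times\{1,\ldots,N\}$ for operators over $\Sigma$. Let $I=\{i_1<\cdots<i_n\}$ be a non-empty set of directions, with $d\notin I$ in the second case. For a projection $A$ and even $n$, or an invertible $A$ and odd $n$, one defines respectively
\begin{align}
\Ch_I(A)&\;=\;\frac{(2\pi\imath)^{\frac n2}}{\frac n2!}\sum_{\sigma\in S_n}(-1)^\sigma\;
\Tt\big(A\,\partial_{i_{\sigma(1)}}A\cdots\partial_{i_{\sigma(n)}}A\big)\;,
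\nonumber
\\
\Ch_I(A)&\;=\;\frac{\imath(\imath\pi)^{\frac{n-1}2}}{n!!}\sum_{\sigma\in S_n}(-1)^\sigma\;
\Tt\big(A^{-1}\,\partial_{i_{\sigma(1)}}A\;\partial_{i_{\sigma(2)}}A^{-1}\cdots\partial_{i_{\sigma(n)}}A\big)\;.
\label{eq-OddChern}
\end{align}
We abbreviate $\Ch_n=\Ch_{\{1,\ldots,n\}}$. In \eqref{eq-OddChern} the factors $A^{-1}$ and $A$ alternate. With this convention the signs in Theorem~\ref{theo-BBC} below do not depend on the dimension. The expression with $\prod_jA^{-1}\partial_{i_{\sigma(j)}}A$, which is the one displayed in \cite{ST}, differs from \eqref{eq-OddChern} by the factor $(-1)^{(n-1)/2}$.

For a projection or a unitary, both definitions take the form
\begin{equation}
\label{eq-Series}
\Ch_I(A)\;=\;\sum_{x_0\in O}\;\sum_{x_1,\ldots,x_n}p_I(x_1,\ldots,x_n)\;
\EM\;\Tr\big(A^*(x_0,x_1)A(x_1,x_2)A^*(x_2,x_3)\cdots A(x_n,x_0)\big)
\end{equation}
with a polynomial $p_I$. If $\|A\|\leq1$, H\"older's inequality bounds the expectation by $L$ times a product of $n+1$ factors $(\EM\|A(x,y)\|)^{1/(n+1)}$, one for each pair of consecutive sites. Hence \eqref{eq-Series} converges absolutely as soon as $\EM\|A(x,y)\|$ decays faster than any power of $|x-y|$. This is how the Chern numbers are understood in a mobility gap.

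We also recall the Combes-Thomas estimate \cite{CT}. If $A$ is an operator of range $r$ over a subset of $\ZM^d$ and $\|A^{-1}\|\leq\epsilon^{-1}$ with $\epsilon\leq1$, then
\begin{equation}
\label{eq-CT}
\|A^{-1}(x,y)\|\;\leq\;2\,\epsilon^{-1}e^{-c\,\epsilon|x-y|}\;,
\end{equation}
where $c$ depends only on $d$, $r$ and a bound on the off-diagonal matrix elements of $A$. Selfadjointness is not needed, because the proof only uses that conjugation with $e^{\pm c\epsilon X_j}$ changes $A$ by at most $\epsilon/2$ in norm.

\subsection{Connecting maps and their duality}

Let $\Aa_d$ be the C$^*$-algebra generated by the continuous covariant families of finite range, and $\widehat{\Aa}_d$ the one generated by their half-space restrictions. Let $\Ee_d\subset\widehat{\Aa}_d$ be the closed ideal generated by $\Gamma$. These form an exact sequence $0\to\Ee_d\to\widehat{\Aa}_d\to\Aa_d\to0$, see \cite{PS}. Its connecting maps are normalized by
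$$
\Exp[P]_0\;=\;[e^{-2\pi\imath\widehat{P}}]_1\;,
\qquad
\Ind[U]_1\;=\;[\one-v^*v]_0-[\one-vv^*]_0\;.
$$
Here $\widehat{P}$ is any selfadjoint lift of the projection $P$, and the second formula applies whenever the unitary $U$ lifts to a partial isometry $v$. Invertibles over $\Sigma$ are extended by $\one$ to the half-space, and projections by $0$. The $\Ch_I$ induce homomorphisms on the $K$-groups of $\Aa_d$ and $\Ee_d$. On representatives over $\ZM^d$ or $\Sigma$ with uniformly exponentially decaying matrix elements, these are given by the formulas of Section~\ref{sec-Setup}. The following is the only topological result that we use without proof.

\begin{theo}[\cite{KRS}, Section~5.5 in \cite{PS}]
\label{theo-BBC}
Let $I\subset\{1,\ldots,d-1\}$. If $|I|$ is odd, then $\Ch_{I\cup\{d\}}=\Ch_I\circ\Exp$ on $K_0(\Aa_d)$. If $|I|$ is even, then $\Ch_{I\cup\{d\}}=-\,\Ch_I\circ\Ind$ on $K_1(\Aa_d)$.
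\end{theo}

\subsection{The half-space with an absorbing boundary}

Fix an $L\times L$ matrix $Z$ whose imaginary part $Y=\frac1{2\imath}(Z-Z^*)$ is positive definite. Theorems~\ref{theo-Main} and \ref{theo-Chiral} only need $Z=\imath\,\one$, while other values of $Z$ will describe the wires. Define
\begin{equation}
\label{eq-VZ}
\HH_Z\;=\;\HH-Z\,\Gamma\;,
\qquad
\VH_Z^z\;=\;-\one-2\imath\,Y^{\frac12}\,\Pi(\HH_Z-z)^{-1}\Pi^*\,Y^{\frac12}\;.
\end{equation}
The imaginary part of $\HH_Z$ is non-positive. So for $\Im m(z)>0$ the inverse exists and has norm at most $\Im m(z)^{-1}$.

\begin{lemma}
\label{lem-Identities}
Let $z\in\CM$, let $\psi$ be a square summable vector on the half-space and set $f=(\HH_Z-z)\psi$. Then
\begin{equation}
\label{eq-Bulk}
(H-z)\psi\;=\;f+W\,\Gamma\psi\;,
\qquad
W\;=\;\big(Z+(\one-\widehat{\chi})H\big)\Gamma\;,
\end{equation}
where $W$ has range $r$ and $\|W\|^2\leq\|Z\|^2+\|H\|^2$. For every bounded function $\theta:\ZM^d\to\RM$,
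\begin{equation}
\label{eq-Flux}
\big\langle\psi,\theta\,(Y\Gamma+\Im m(z))\psi\big\rangle
\;=\;\tfrac1{2\imath}\langle\psi,[\theta,H]\psi\rangle\,-\,\Im m\langle\theta\psi,f\rangle\;.
\end{equation}
If $f=\Pi^*Y^{\frac12}\xi$ for some $\xi\in\ell^2(\Sigma,\CM^L)$, then
\begin{equation}
\label{eq-Isometry}
\|\xi+2\imath\,Y^{\frac12}\Pi\psi\|^2\;=\;\|\xi\|^2-4\,\Im m(z)\,\|\psi\|^2\;.
\end{equation}
For $\Im m(z)>0$ one has $\|\VH_Z^z\|\leq1$, and $\VH^z_Z=\VH^z$ if $Z=\imath\,\one$.
\end{lemma}

\noindent {\bf Proof.} The choice of $N$ gives $(\one-\widehat{\chi})H\widehat{\chi}=(\one-\widehat{\chi})H\Gamma$, and this is \eqref{eq-Bulk}. The two summands of $W$ have orthogonal ranges, whence the norm bound. Equation \eqref{eq-Flux} is the imaginary part of $\langle\theta\psi,f\rangle=\langle\theta\psi,(H-Z\Gamma-z)\psi\rangle$. The l.h.s.\ of \eqref{eq-Isometry} equals $\|\xi\|^2+4\,\Im m\langle\psi,f\rangle+4\langle\psi,Y\Gamma\psi\rangle$. So \eqref{eq-Isometry} follows from \eqref{eq-Flux} with $\theta=1$, and it implies $\|\VH^z_Z\|\leq1$. For $Z=\imath\,\one$, the resolvent identity shows that $F=\Pi(\HH_Z-z)^{-1}\Pi^*$ solves $F=\GH^z+\imath\,\GH^zF$. Thus $F=\imath(\GH^z+\imath)^{-1}\GH^z$ and $-\one-2\imath F=\VH^z$.
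\hfill $\Box$

\begin{proposi}
\label{prop-Invertible}
Suppose that $\dist(\mu,\sigma(H_\omega))\geq g>0$. Then $\HH_{Z,\omega}-\mu$ is invertible and
$$
\|(\HH_{Z,\omega}-\mu)^{-1}\|\;\leq\;\frac1{\delta_0}\;,
\qquad
\delta_0\;=\;\frac{g^2}{2g+\|Y^{-1}\|(\|Z\|^2+\|H\|^2)}\;.
$$
\end{proposi}

\noindent {\bf Proof.} Let $f=(\HH_Z-\mu)\psi$. By \eqref{eq-Flux} with $\theta=1$, one has $\|\Gamma\psi\|^2\leq\|Y^{-1}\|\,\|\psi\|\,\|f\|$. Hence \eqref{eq-Bulk} gives
$$
g\|\psi\|\;\leq\;\|f\|+\|W\|\,\|\Gamma\psi\|
\;\leq\;\|f\|+\frac g2\,\|\psi\|+\frac{\|W\|^2\|Y^{-1}\|}{2g}\,\|f\|\;,
$$
so that $\delta_0\|\psi\|\leq\|f\|$. The adjoint is obtained by replacing $Z$ with $Z^*$. This only changes the sign of $Y$ in \eqref{eq-Flux}, so the adjoint obeys the same lower bound.
\hfill $\Box$

\subsection{A boundary representative of the exponential map}

\begin{theo}
\label{theo-Exp}
Assume {\rm (SG)}. Then \eqref{eq-VZ} defines an analytic family of invertible operators on the disc $|z-\mu|<\delta_0$, the operator $\VH_Z^\mu$ is unitary, and
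$$
[\VH_Z^z]_1\;=\;-\,\Exp[P]_0\;.
$$
Consequently $\Ch_{I\cup\{d\}}(P)=-\,\Ch_I(\VH^z_Z)$ for all $I\subset\{1,\ldots,d-1\}$ with $|I|$ odd.
\end{theo}

\noindent {\bf Proof.} By Proposition~\ref{prop-Invertible}, the inverses $R=(\HH_Z-z)^{-1}$ and $R'=(\HH_Z^*-z)^{-1}$ exist in $\widehat{\Aa}_d$ on the disc. They satisfy $R-R'=2\imath\,RY\Gamma R'=2\imath\,R'Y\Gamma R$. Multiplying out then shows that $-\one+2\imath\,Y^{\frac12}\Pi R'\Pi^*Y^{\frac12}$ is the inverse of $\VH^z_Z$, and at $z=\mu$ this operator is also the adjoint. By \eqref{eq-CT} the matrix elements of $\VH^z_Z$ and of its inverse decay exponentially. As the $K_1$-class is constant on the disc, it remains to compute it at $z=\mu$.

Let $h=\HH-\mu-\frac12(Z+Z^*)\Gamma$, which is a selfadjoint lift of $H-\mu$. For $0\leq B\in\Ee_d$, we claim that $h-\imath B$ is invertible if and only if $h^2+B$ is. Indeed, consider unit vectors $\psi_n$ in a faithful representation, and either sign. By taking the imaginary part of $\langle\psi_n,(h\mp\imath B)\psi_n\rangle$, one sees that $(h\mp\imath B)\psi_n\to0$ holds exactly when $B^{\frac12}\psi_n\to0$ and $h\psi_n\to0$. The latter means $\langle\psi_n,(h^2+B)\psi_n\rangle\to0$, which proves the claim.

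It follows that the positive $B\in\Ee_d$ with invertible $h-\imath B$ form a convex set. On this set
$$
S(B)\;=\;\one+2\imath\,B^{\frac12}(h-\imath B)^{-1}B^{\frac12}\;\in\;\one+\Ee_d
$$
is norm continuous, and it is unitary by the computation above. Thus $[S(B)]_1$ does not depend on $B$.

One admissible choice is $B=Y\Gamma$. It gives $S(B)=(-\VH^\mu_Z)\oplus\one$, and the sign can be removed by rotating a phase. Another choice is $B=b(h)$ with $b(E)=\max\{\frac g2-|E|,0\}$. This operator lies in $\Ee_d$ because $b(H-\mu)=0$, and it is admissible because $E^2+b(E)>0$. Now
$$
S(b(h))\;=\;\frac{h+\imath\,b(h)}{h-\imath\,b(h)}\;=\;e^{2\pi\imath\,p(h)}\;,
\qquad
p(E)\;=\;\frac1\pi\arg\big(E+\imath\,b(E)\big)\in[0,1]\;.
$$
The function $p$ is continuous, equal to $1$ for $E\leq-\frac g2$ and equal to $0$ for $E\geq\frac g2$. So $p(h)$ is a selfadjoint lift of $P$, and $[S(b(h))]_1=-\Exp[P]_0$. The last claim follows from Theorem~\ref{theo-BBC}.
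\hfill $\Box$

\vspace{.2cm}

For $Z=\imath\,\one$ and $I=\{1,\ldots,d-1\}$ this proves Theorem~\ref{theo-Main} in the case (SG).

\section{Dimensional reduction in a mobility gap}
\label{sec-Mobility}

\subsection{Description of the localized regime}
\label{sec-MG}

Write $G^z=(H-z)^{-1}$ for the bulk resolvent. The following is assumed in all of Section~\ref{sec-Mobility}.

\vspace{.2cm}

\noindent {\bf Hypothesis (MG):} {\it The space $\Omega=\Omega_0^{\ZM^d}$ carries the shift $T$ and a product measure $\PM$ with identical factors, and $H_\omega(x,y)$ depends only on the restriction of $\omega$ to $\Lambda_r(x)$. Moreover, there are $s\in(0,1)$ and $C,\beta>0$ such that}
\begin{equation}
\label{eq-AM}
\EM\,\|G^{\mu+\imath\eta}(x,y)\|^s\;\leq\;C\,e^{-\beta|x-y|}\;,
\qquad x,y\in\ZM^d\,,\;\;\eta\in\RM\setminus\{0\}\;.
\end{equation}

This is the usual bound of Aizenman and Molchanov. Models satisfying it inside the spectrum can be found in \cite{AM,Aiz}. For $|\eta|\geq1$ it is automatic by \eqref{eq-CT}. By Jensen's inequality we may assume $s<\frac12$, after decreasing $\beta$.

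Let us recall two standard consequences \cite{AG}. First, $\eta\|G^{\mu+\imath\eta}(x,x)\|$ converges to $\|\chi(H=\mu)(x,x)\|$ as $\eta\downarrow0$. So by Fatou's lemma $\mu$ is almost surely not an eigenvalue of $H$. Therefore
\begin{equation}
\label{eq-PIntegral}
P\;=\;\frac12\,\one-\frac1{2\pi}\int_0^\infty d\eta\;\big(G^{\mu+\imath\eta}+G^{\mu-\imath\eta}\big)
\end{equation}
as a strongly convergent improper integral. Second, for $x\neq y$ one has $\|G^{\mu+\imath\eta}(x,y)\|\leq\min\{|\eta|^{-1},C\eta^{-2}\}$, and the power $1-s$ of this bound is integrable in $\eta$. Hence \eqref{eq-AM} gives
\begin{equation}
\label{eq-PDecay}
\EM\,\|P(x,y)\|\;\leq\;C\,e^{-\beta|x-y|}\;.
\end{equation}

Now fix $z=\mu+\imath\delta$ with $\delta>0$. The random variables and events introduced next depend on $\delta$, but none of the constants does. With $\gamma=\frac\beta2$, the strength of the bulk resonances near $y$ is measured by
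$$
M_y\;=\;\sum_{x\in\ZM^d}\;\sum_{y'\in\Lambda_r(y)}e^{\gamma|x-y|}\,\|G^z(x,y')\|\;.
$$
By \eqref{eq-AM} and the subadditivity of $t\mapsto t^s$,
\begin{equation}
\label{eq-MMoment}
\EM\,M_y^s\;\leq\;C\;.
\end{equation}
Although $M_y$ depends on the whole configuration, a large value of it is always caused by a rare local event.

\begin{lemma}
\label{lem-Local}
There are constants $C_0,c_0>0$ and events $\Bb_{y,\ell}$, for $y\in\ZM^d$ and $\ell\in\NM$, such that:

\vspace{.1cm}

\noindent {\rm (i)} $\Bb_{y,\ell}$ depends only on the restriction of $\omega$ to $\Lambda_\ell(y)$, and $\PM(\Bb_{y,\ell})\leq C_0e^{-c_0\ell}$.

\vspace{.1cm}

\noindent {\rm (ii)} Almost surely, for all $y\in\ZM^d$ and $\rho\in\NM$: if no $\Bb_{y,\ell}$ with $\ell\geq\rho$ occurs, then $M_y\leq2\,e^{\gamma\rho/2}$.
\end{lemma}

\noindent {\bf Proof.} By covariance it suffices to treat $y=0$. For $\ell\geq0$ and an independent copy $\tau$ of $\omega$, let $\omega'$ agree with $\omega$ on $\Lambda_\ell(0)$ and with $\tau$ elsewhere. Then $\omega'$ has the law $\PM$, and $(H_{\omega'}-H_\omega)(u,u')=0$ unless $|u|>\ell-r$ and $|u-u'|\leq r$. The resolvent identity, the Cauchy-Schwarz inequality and \eqref{eq-AM} give, for $|y'|\leq r$,
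$$
\EM_{\omega,\tau}\,\|(G^z_\omega-G^z_{\omega'})(x,y')\|^{\frac s2}
\;\leq\;C\sum_{|u|>\ell-r}e^{-\frac\beta2|x-u|}\,e^{-\frac\beta2|u|}\;.
$$
Multiply by $e^{s\gamma|x|/2}\leq e^{\frac\beta4(|x-u|+|u|)}$ and sum over $x$ and $y'$. This yields $\EM_{\omega,\tau}|M_0(\omega)-M_0(\omega')|^{\frac s2}\leq Ce^{-c\ell}$. By Fubini's theorem one can fix a configuration $\tau$, depending on $\ell$, such that $m_\ell(\omega)=M_0(\omega')$ satisfies
$$
\EM\,|M_0-m_\ell|^{\frac s2}\;\leq\;C\,e^{-c\ell}\;.
$$
In particular $m_\ell\to M_0$ almost surely. The variable $m_\ell$ depends only on the restriction of $\omega$ to $\Lambda_\ell(0)$. Set
$$
\Bb_{0,\ell}\;=\;\big\{m_\ell>e^{\gamma\ell/2}\big\}\,\cup\,\big\{m_\ell>m_{\ell-1}+\ell^{-2}\big\}\;.
$$
Then (i) follows from the last estimate, \eqref{eq-MMoment} and Markov's inequality. In the situation of (ii), one has $M_0\leq m_\rho+\sum_{\ell>\rho}\ell^{-2}\leq e^{\gamma\rho/2}+1$.
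\hfill $\Box$

\subsection{Localization for the absorbing boundary}

\begin{proposi}
\label{prop-Decay}
There are $C,c>0$ such that for all $\delta>0$, $x\in\ZM^{d-1}\times\NM$ and $x_0\in\Sigma$,
$$
\EM\,\big\|(\HH_Z-\mu-\imath\delta)^{-1}(x,x_0)\big\|^{\frac s2}\;\leq\;C\,e^{-c|x-x_0|}\;.
$$
\end{proposi}

\noindent {\bf Proof.} Apply Lemma~\ref{lem-Percolation} of Appendix~\ref{app-Percolation} to the events of Lemma~\ref{lem-Local}. It provides a constant $\ell_0$ and a random $1$-Lipschitz function $\varphi\geq0$ on $\ZM^d$ with $\varphi(x_0)=0$. This function is constant on $\Lambda_\ell(y)$ whenever $\ell\geq\ell_0$ and $\Bb_{y,\ell}$ occurs, and it satisfies
\begin{equation}
\label{eq-PhiGrowth}
\PM\big(\varphi(y)\leq\tfrac12|y-x_0|\big)\;\leq\;e^{-c|y-x_0|}\;.
\end{equation}
Let $\xi\in\CM^L$ be a unit vector, $f=\pi_{x_0}^*\xi$ and $\psi=(\HH_Z-z)^{-1}f$. Set $v(y)=|f(y)|+|(\Gamma\psi)(y)|$. By \eqref{eq-Bulk}, $\psi=G^z(f+W\Gamma\psi)$, and therefore
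\begin{equation}
\label{eq-Poisson}
|\psi(x)|\;\leq\;C\sum_yM_y\,e^{-\gamma|x-y|}\,v(y)\;.
\end{equation}
Moreover, \eqref{eq-Flux} with $\theta=1$ gives $|\psi(x_0)|^2\leq\|\Gamma\psi\|^2\leq\|Y^{-1}\|\,|\psi(x_0)|$, so that $|\psi(x_0)|\leq\|Y^{-1}\|$.

For $0<\kappa\leq\frac\gamma4$ and $n\in\NM$, consider the bounded weight $\theta=e^{2\kappa\min\{\varphi,n\}}$ and the finite quantity
$$
F\;=\;\sum_y\theta(y)\,v(y)^2\;.
$$
Let $D$ be the set of all $x$ for which $\varphi$ is not constant on $\Lambda_r(x)$. A matrix element $[\theta,H](x,x')$ vanishes unless $x,x'\in D$ and $|x-x'|\leq r$. In that case its norm is at most $C\kappa\,\theta(x)^{\frac12}\theta(x')^{\frac12}$. Since $\theta(x_0)=1$, the identity \eqref{eq-Flux} gives
\begin{equation}
\label{eq-Caccioppoli}
F\;\leq\;C+C\kappa\sum_{x\in D}\theta(x)\,|\psi(x)|^2\;.
\end{equation}
Here and in the next step the constants are deterministic and independent of $\kappa$ and $n$.

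The point of the construction is that $D$ stays away from the resonances. Let $x\in D$ and $y\in\ZM^d$. Every cube $\Lambda_\ell(y)$ with $\ell\geq|x-y|+r+\ell_0$ contains $\Lambda_r(x)$. So $\varphi$ is not constant on it, and $\Bb_{y,\ell}$ does not occur. Lemma~\ref{lem-Local}(ii) now shows $M_y\leq Ce^{\gamma|x-y|/2}$. Insert this and $\theta(x)^{\frac12}\leq e^{\gamma|x-y|/4}\theta(y)^{\frac12}$ into \eqref{eq-Poisson}:
$$
\theta(x)^{\frac12}|\psi(x)|\;\leq\;C\sum_ye^{-\gamma|x-y|/4}\,\theta(y)^{\frac12}v(y)\;,
\qquad x\in D\;.
$$
By Young's inequality the sum in \eqref{eq-Caccioppoli} is thus at most $CF$, and $F\leq C+C\kappa F$. Fix $\kappa$ so small that the last term is at most $\frac12F$. Letting $n\to\infty$ then gives $v(y)\leq Ce^{-\kappa\varphi(y)}$ almost surely, uniformly in $\xi$.

Finally, use this in \eqref{eq-Poisson} and apply the Cauchy-Schwarz inequality:
$$
\EM\,\big\|(\HH_Z-z)^{-1}(x,x_0)\big\|^{\frac s2}
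\;\leq\;C\sum_ye^{-s\gamma|x-y|/2}\,\big(\EM\,M_y^s\big)^{\frac12}\big(\EM\,e^{-s\kappa\varphi(y)}\big)^{\frac12}\;.
$$
The claim follows from \eqref{eq-MMoment} and \eqref{eq-PhiGrowth}.
\hfill $\Box$

\subsection{The Cayley transform on the real axis}
\label{sec-Limit}

\begin{proposi}
\label{prop-Limit}
Almost surely, $\HH_Z-\mu$ is injective and the limits $\Phi_y=\lim_{\delta\downarrow0}(\HH_Z-\mu-\imath\delta)^{-1}\pi_y^*$ exist in norm for all $y\in\Sigma$. They satisfy
\begin{equation}
\label{eq-PhiBound}
(\HH_Z-\mu)\Phi_y\;=\;\pi_y^*\;,
\qquad
\EM\,\|\pi_x\Phi_y\|^{\frac s2}\;\leq\;C\,e^{-c|x-y|}\;.
\end{equation}
Furthermore, almost surely $\VH_Z^{\mu+\imath\delta}$ converges strongly to a unitary $\VH^\mu_Z$. This limit is covariant and $\EM\,\|\VH_Z^\mu(x,y)\|\leq Ce^{-c|x-y|}$.
\end{proposi}

\noindent {\bf Proof.} If $\psi$ lies in the kernel of $\HH_Z-\mu$ or of its adjoint, then taking imaginary parts gives $\Gamma\psi=0$. Thus $H\psi=\mu\psi$ by \eqref{eq-Bulk}. So almost surely $\HH_Z-\mu$ is injective and has dense range. The contractions $\delta(\HH_Z-\mu-\imath\delta)^{-1}$ map a vector $(\HH_Z-\mu)\psi$ to one of norm at most $2\delta\|\psi\|$. They therefore converge strongly to $0$.

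Let $\Phi_y^\delta=(\HH_Z-\mu-\imath\delta)^{-1}\pi_y^*$. Proposition~\ref{prop-Decay} implies $\EM\|\Phi^\delta_y\|^{\frac s2}\leq C$. By Fatou's lemma, the sequence $\Phi_y^{1/n}$ almost surely has a bounded subsequence. A weak limit point $\Phi_y$ of it solves $(\HH_Z-\mu)\Phi_y=\pi_y^*$. Hence
$$
\Phi_y^\delta-\Phi_y\;=\;\imath\delta\,(\HH_Z-\mu-\imath\delta)^{-1}\Phi_y\;\longrightarrow\;0\;,
\qquad \delta\downarrow0\;.
$$
The bound in \eqref{eq-PhiBound} is another application of Fatou's lemma.

The contractions $\VH^{\mu+\imath\delta}_Z$ thus converge on finitely supported vectors, and so they converge strongly. The limit is isometric by \eqref{eq-Isometry} with $z=\mu$. Next note that $(\VH^z_Z)^*$ is the operator \eqref{eq-VZ} built from $(-H,-Z^*,-\overline{z})$ instead of $(H,Z,z)$, and that $-H$ satisfies (MG) at $-\mu$. So the adjoints also converge strongly to an isometry, and $\VH_Z^\mu$ is unitary. Covariance passes to the limit. The decay follows from \eqref{eq-PhiBound} because $\|\VH_Z^\mu(x,y)\|\leq\|\VH_Z^\mu(x,y)\|^{\frac s2}$.
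\hfill $\Box$

\vspace{.2cm}

The following example shows that the additional statements made in Theorem~\ref{theo-Main} under (SG) are false under (MG). Take $L=1$, $\mu=0$ and decoupled chains perpendicular to the boundary,
$$
(H\psi)(x)\;=\;t_x\,\psi(x+e_d)+t_{x-e_d}\,\psi(x-e_d)+v_x\,\psi(x)\;,
$$
with independent $t_x$ and $v_x$ uniformly distributed on $[0,1]$ and $[-\lambda,\lambda]$. For large $\lambda$ the bound \eqref{eq-AM} holds by \cite{AM}. The operator $\GH^{\imath\delta}$ is diagonal with i.i.d.\ entries, each being a continuous function of the variables in one chain. Let $0<\delta\leq1$. For a chain with $v\equiv0$ and $t^2\equiv1-\delta$, the entry is the solution of $m=(-\imath\delta-t^2m)^{-1}$ in the upper half-plane, which is $m=\imath$. This configuration lies in the support of the measure, so almost surely $\imath\in\sigma(\GH^{\imath\delta})$. Thus $\VH^{\imath\delta}$ is not invertible, and in particular it cannot converge in norm to a unitary.

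\subsection{Gapped periodic approximants}

For an integer $\ell\geq4r$, let $\omega^\ell\in\Omega$ be the configuration which agrees with $\omega$ on $\Lambda_\ell(0)$ and has period $2\ell+1$ in all $d$ directions. The law of $\omega^\ell$ is $T$-invariant, and its marginal on any cube $\Lambda_\ell(x)$ coincides with that of $\PM$. Only the disorder is periodized, so the magnetic field need not be rational. Set $q=d+\frac{d+1}s$ and
$$
\Omega_\ell\;=\;\big\{\omega\in\Omega\;:\;\dist(\mu,\sigma(H_{\omega^\ell}))\geq\ell^{-q}\big\}\;.
$$

\begin{lemma}
\label{lem-Gap}
$\PM(\Omega_\ell)\to1$ as $\ell\to\infty$.
\end{lemma}

\noindent {\bf Proof.} Call a site $x$ regular for $\omega$ if there is a linear map $\phi_x:\CM^L\to\ell^2(\Lambda_{\ell/2}(x),\CM^L)$ with
$$
\|\phi_x\|\;\leq\;\ell^{q-d}\;,
\qquad
\|(H_\omega-\mu)\phi_x-\pi_x^*\|\;\leq\;\ell^{-d}\;.
$$
This is a closed and covariant condition on the restriction of $\omega$ to $\Lambda_\ell(x)$. As a candidate, take the restriction of $G^{\mu+\imath\delta}\pi_x^*$ to $\Lambda_{\ell/2}(x)$, with $\delta=e^{-\ell}$. The two norms are then bounded by $M_x$ and $(e^{-\ell}+Ce^{-\gamma\ell/2})M_x$ respectively. So for large $\ell$ the site $x$ is regular whenever $M_x\leq\ell^{q-d}$. By \eqref{eq-MMoment}, this fails with probability at most $C\ell^{-d-1}$.

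The same bound holds for the probability that $x$ is not regular for $\omega^\ell$. By periodicity only $(2\ell+1)^d$ sites have to be checked. Hence all sites are regular for $\omega^\ell$ with probability at least $1-C\ell^{-1}$. On this event set $E=\sum_x\phi_x\pi_x$. An operator $A$ of range $\ell$ satisfies $\|A\|\leq(2\ell+1)^{\frac d2}\sup_x\|A\pi_x^*\|$ by the Cauchy-Schwarz inequality. For large $\ell$ this gives $\|E\|\leq\frac12\ell^q$ and $\|(H_{\omega^\ell}-\mu)E-\one\|\leq\frac12$. So the selfadjoint operator $H_{\omega^\ell}-\mu$ has a right inverse, and hence an inverse, of norm at most $\ell^q$.
\hfill $\Box$

\begin{lemma}
\label{lem-Approx}
Let $A$ be either $P$ or $\VH^\mu_Z$. Set $A^\ell_\omega=A_{\omega^\ell}$ for $\omega\in\Omega_\ell$ and $A^\ell_\omega=0$ otherwise. Then for all $x,y$, and with constants independent of $\ell$,
$$
\lim_{\ell\to\infty}\EM\,\|A^\ell(x,y)-A(x,y)\|\;=\;0\;,
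\qquad
\EM\,\|A^\ell(x,y)\|\;\leq\;C\exp\big(-c\,|x-y|^{\frac1{4q}}\big)\;.
$$
\end{lemma}

\noindent {\bf Proof.} We first show that
\begin{equation}
\label{eq-Column}
\EM\big(\chi_{\Omega_\ell}\,\|(A^\ell-A)\pi_y^*\|\big)\;\leq\;C\,e^{-c\ell}\;,
\qquad |y|\leq\tfrac\ell2\;.
\end{equation}
Note that $(H_\omega-H_{\omega^\ell})\pi_x^*=0$ for $|x|\leq\ell-r$. For $A=P$ and almost every $\omega\in\Omega_\ell$, formula \eqref{eq-PIntegral} and the resolvent identity therefore give
$$
\|(P^\ell-P)\pi_y^*\|\;\leq\;C\int_\RM d\eta\;\min\{\ell^q,|\eta|^{-1}\}\sum_{|x|>\ell-r}\|G^{\mu+\imath\eta}(x,y)\|\;.
$$
By \eqref{eq-AM}, $\EM\|G^{\mu+\imath\eta}(x,y)\|\leq C|\eta|^{s-1}e^{-\beta|x-y|}$. The remaining integral over $\eta$ is at most $C\ell^q$, and \eqref{eq-Column} follows. For $A=\VH_Z^\mu$, the first equation in \eqref{eq-PhiBound} implies
$$
(\HH_{Z,\omega^\ell}-\mu)^{-1}\pi_y^*-\Phi_y
\;=\;(\HH_{Z,\omega^\ell}-\mu)^{-1}(\HH_\omega-\HH_{\omega^\ell})\,\Phi_y\;.
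$$
On $\Omega_\ell$ the inverse is bounded by $C\ell^{2q}$, due to Proposition~\ref{prop-Invertible}. Thus $\|(A^\ell-A)\pi_y^*\|\leq C\ell^{2q}\sum_{|x|>\ell-r}\|\pi_x\Phi_y\|$. By \eqref{eq-PhiBound}, the moment of order $\frac s2$ of the r.h.s.\ is exponentially small in $\ell$. Since the l.h.s.\ is at most $2$, this proves \eqref{eq-Column}.

The first claim follows from \eqref{eq-Column} and Lemma~\ref{lem-Gap}. For the second, covariance and the invariance of the law of $\omega^\ell$ allow to assume $y\in O$. If $|x-y|\leq\ell^{4q}$, combine \eqref{eq-Column} with \eqref{eq-PDecay} or Proposition~\ref{prop-Limit} to obtain $\EM\|A^\ell(x,y)\|\leq Ce^{-c|x-y|}+Ce^{-c\ell}$, which is sufficient. If $|x-y|>\ell^{4q}$, apply \eqref{eq-CT} either to $\HH_{Z,\omega^\ell}-\mu$ or inside a Riesz integral for $P_{\omega^\ell}$. In both cases
$$
\|A^\ell(x,y)\|\;\leq\;C\ell^{2q}\exp\big(-c\,\ell^{-2q}|x-y|\big)\;\leq\;C|x-y|^{\frac12}\exp\big(-c\,|x-y|^{\frac12}\big)\;,
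$$
and the proof is complete.
\hfill $\Box$

\subsection{Equality of the Chern numbers}

\begin{theo}
\label{theo-MG}
Assume {\rm (MG)}. Then $\Ch_{I\cup\{d\}}(P)=-\,\Ch_I(\VH_Z^\mu)$ for all $I\subset\{1,\ldots,d-1\}$ with $|I|$ odd.
\end{theo}

\noindent {\bf Proof.} Let $P^\ell$ and $\VH^\ell$ be the approximants of Lemma~\ref{lem-Approx}, and define their Chern numbers by the series \eqref{eq-Series}. For $\omega\in\Omega_\ell$, the $T$-orbit of $\omega^\ell$ is a finite set. With the uniform measure it is an ergodic system as in Section~\ref{sec-Setup}, and the restriction of the family $H$ to it satisfies (SG). So the identity of Theorem~\ref{theo-Exp} holds when $\EM$ is replaced by the average over this orbit. The law of $\omega^\ell$ is invariant and hence a mixture of uniform measures on orbits. Integrating over the orbits that come from $\Omega_\ell$ yields
$$
\Ch_{I\cup\{d\}}(P^\ell)\;=\;-\,\Ch_I(\VH^\ell)\;.
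$$
Now let $\ell\to\infty$ on both sides. All matrix elements are bounded by $1$, so each term of the series \eqref{eq-Series} converges by the first claim of Lemma~\ref{lem-Approx}. The second claim and the H\"older bound stated after \eqref{eq-Series} provide a summable majorant which is independent of $\ell$. Dominated convergence gives the result.
\hfill $\Box$

\vspace{.2cm}

Proposition~\ref{prop-Limit} and Theorem~\ref{theo-MG} with $Z=\imath\,\one$ complete the proof of Theorem~\ref{theo-Main}.

\section{Reflection at the Fermi energy}
\label{sec-Scat}

\subsection{Wires and scattering states}

Let $N=1$. We use the model of Section~3 in \cite{ST}. A wire is given by $L\times L$ matrices $A$ and $B=B^*$ with $A$ invertible. One copy is attached to each boundary site, with coupling matrix $A$. Let $\phi_n\in\ell^2(\ZM^{d-1},\CM^L)$ denote the $n$th layer of a state and $\psi=(\phi_n)_{n\geq1}$ its part in the insulator. The Schr\"odinger equation of the coupled system at the energy $\mu$ reads
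\begin{equation}
\label{eq-Scat}
A\phi_{n+1}+B\phi_n+A^*\phi_{n-1}\;=\;\mu\,\phi_n\quad(n\leq0)\;,
\qquad
(\HH-\mu)\psi\;=\;-\,\Pi^*A^*\phi_0\;.
\end{equation}
The first set of equations merely determines the $\phi_n$ with $n<0$ from $\phi_0$ and $\phi_1$. The wire is called perfectly conducting if all eigenvalues of its transfer matrix at $\mu$ have modulus one and definite Krein signature. The eigenvectors can then be arranged into $2L\times L$ matrices $\Psi_+$ and $\Psi_-$ of incoming and outgoing modes such that
\begin{equation}
\label{eq-Modes}
(\Psi_+,\Psi_-)^*\,\Gg\,(\Psi_+,\Psi_-)\;=\;\begin{pmatrix}\one&0\\0&-\one\end{pmatrix}\;,
\qquad
\Gg\;=\;\imath\begin{pmatrix}0&-\one\\ \one&0\end{pmatrix}\;,
\end{equation}
see Section~3.2 of \cite{ST}. Nothing else about the wire is used. A scattering state is a solution of \eqref{eq-Scat} with square summable $\psi$. Its amplitudes $w_\pm\in\ell^2(\ZM^{d-1},\CM^L)$ and the reflection matrix are defined by
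$$
\binom{A\phi_1}{\phi_0}\;=\;\Psi_+w_++\Psi_-w_-\;,
\qquad
w_-\;=\;R^\mu\,w_+\;.
$$

\subsection{The reflection matrix as a Cayley transform}

\begin{proposi}
\label{prop-Reflection}
There are $L\times L$ matrices $Z$ and $u_\pm$, depending only on the wire and its modes, with $\frac1{2\imath}(Z-Z^*)>0$ and $u_\pm$ unitary, such that the following holds almost surely under {\rm (SG)} or {\rm (MG)}. For every finitely supported $w_+$ there is exactly one scattering state, and $w_-=-\,u_-\VH_Z^\mu\,u_+^*\,w_+$.
\end{proposi}

\noindent {\bf Proof.} Put $p=-A^*\phi_0$. At each site, $(w_+,w_-)$ is obtained from $(p,\phi_1)$ by the same invertible $2L\times2L$ matrix, and \eqref{eq-Modes} states that
\begin{equation}
\label{eq-Current}
|w_+|^2-|w_-|^2\;=\;2\,\Im m\langle p,\phi_1\rangle\;,
\qquad p,\phi_1\in\CM^L\;.
\end{equation}
For $\phi_1=0$ write $w_\pm=\alpha_\pm p$. Then \eqref{eq-Current} shows that $\alpha_+^*\alpha_+$ and $\alpha_-^*\alpha_-$ are the same matrix $\Theta$. It is invertible because $p\mapsto(w_+,w_-)$ is injective. In general one can therefore write $w_\pm=\alpha_\pm(p-Z_\pm\phi_1)$. Comparing the remaining coefficients in \eqref{eq-Current} gives
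$$
\Theta(Z_+-Z_-)\;=\;\imath\,\one\;,
\qquad
Z_+^*\Theta Z_+\;=\;Z_-^*\Theta Z_-\;.
$$
Let $Z=Z_+$, with imaginary part $Y$. Inserting $Z_-=Z-\imath\,\Theta^{-1}$ into the second equation leads to $\Theta^{-1}=2Y$. Thus $Y>0$, $Z_-=Z^*$ and $\alpha_\pm=u_\pm(2Y)^{-\frac12}$ with unitaries $u_\pm$.

Prescribing $w_+$ is hence the same as prescribing $f=p-Z\phi_1=(2Y)^{\frac12}u_+^*w_+$. As $\phi_1=\Pi\psi$, the last equation in \eqref{eq-Scat} becomes $(\HH_Z-\mu)\psi=\Pi^*f$. By Proposition~\ref{prop-Invertible} or \ref{prop-Limit} it has a unique square summable solution. Finally $w_-=u_-(2Y)^{-\frac12}(f+2\imath\,Y\,\Pi\psi)$, and by \eqref{eq-VZ} this is the stated formula.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-Scat}. By Proposition~\ref{prop-Reflection}, the map $w_+\mapsto w_-$ extends to the unitary $R^\mu=-u_-\VH^\mu_Zu_+^*$, which has the same decay as $\VH^\mu_Z$. The constant unitary factors cancel in \eqref{eq-OddChern}. So $\Ch_I(R^\mu)=\Ch_I(\VH_Z^\mu)$, and Theorem~\ref{theo-Exp} or \ref{theo-MG} applies.
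\hfill $\Box$

\section{Dimensional reduction for chiral insulators}
\label{sec-Chiral}

In this section $\mu=0$, $Z=\imath\,\one$ and $JH_\omega J=-H_\omega$ for all $\omega$. In the grading of $J$,
$$
H\;=\;\begin{pmatrix}0&a^*\\a&0\end{pmatrix}\;,
\qquad
\HH_Z\;=\;\begin{pmatrix}-\imath\,\Gamma&\widehat{a}^*\\ \widehat{a}&-\imath\,\Gamma\end{pmatrix}\;,
$$
where $\Gamma$ and $\Pi$ now also denote the corresponding maps for the fiber $\CM^{L/2}$. From $J(\HH_Z-\imath\delta)J=-(\HH_Z-\imath\delta)^*$ one obtains $J\VH^{\imath\delta}J=(\VH^{\imath\delta})^*$. Under (SG) or (MG), the limit $J\VH^0$ is thus a selfadjoint unitary, and $\QH=\frac12(\one+J\VH^0)$ is a projection.

\begin{proposi}
\label{prop-Ind}
Under {\rm (SG)}, $\Ind[U_F]_1=[\QH]_0-[\Gamma]_0$, where $\Gamma$ is taken with the fiber $\CM^{L/2}$.
\end{proposi}

\noindent {\bf Proof.} The half-space operator $b=(\one-\Gamma)\widehat{a}$ is a lift of $a$. If $\Gamma\psi=0$, then $b^*\psi=a^*\psi$, so that $bb^*\geq g^2(\one-\Gamma)$. Hence $v=(bb^*+\Gamma)^{-\frac12}b$ is a partial isometry in $\widehat{\Aa}_d$ with $vv^*=\one-\Gamma$, and it lifts $U_F=(aa^*)^{-\frac12}a$. Therefore $\Ind[U_F]_1=[e]_0-[\Gamma]_0$, where $e=\one-v^*v\in\Ee_d$ is the projection onto $\Ker(b)$. It remains to show $[e]_0=[\QH]_0$. For $\psi\in\Ker(b)$,
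$$
\HH_Z\binom\psi0\;=\;\Pi^*D\psi\;,
\qquad\mbox{where}\quad
D\;=\;\binom{-\imath\,\Pi}{\Pi\,\widehat{a}}\;.
$$
By Proposition~\ref{prop-Invertible}, $D$ is thus bounded below on $\Ker(b)$. By \eqref{eq-VZ}, $\VH^0D\psi=-D\psi-2\imath\binom{\Pi\psi}0=JD\psi$, that is $D\psi\in\Ran(\QH)$.

Conversely, let $f=\binom{f_+}{f_-}$ satisfy $\VH^0f=Jf$ and set $\binom{\psi_+}{\psi_-}=\HH_Z^{-1}\Pi^*f$. Then \eqref{eq-VZ} gives $f_+=-\imath\,\Pi\psi_+$ and $\Pi\psi_-=0$. The two components of $\HH_Z\binom{\psi_+}{\psi_-}=\Pi^*f$ now read $\widehat{a}^*\psi_-=0$ and $\widehat{a}\psi_+=\Pi^*f_-$. The second one shows $\psi_+\in\Ker(b)$ and $f=D\psi_+$.

So $\Pi^*De$ is a matrix over $\Ee_d$ with closed range $\Ran(\QH)$ and kernel $\Ker(e)$. The partial isometry in its polar decomposition is again a matrix over $\Ee_d$, and it is an equivalence between $e$ and $\QH$.
\hfill $\Box$

\vspace{.2cm}

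\noindent {\bf Proof} of Theorem~\ref{theo-Chiral}. The existence and decay of $\VH^0$ were shown in Theorem~\ref{theo-Exp} and Proposition~\ref{prop-Limit}. Let $I\subset\{1,\ldots,d-1\}$ be non-empty with $|I|$ even. As $\Ch_I(\Gamma)=0$, Proposition~\ref{prop-Ind} and Theorem~\ref{theo-BBC} give $\Ch_{I\cup\{d\}}(U_F)=-\Ch_I(\QH)$ under (SG). Under (MG), the periodic approximants $H_{\omega^\ell}$ are again chiral, so this identity holds on each gapped orbit. Since $U_F$ is an entry of $-2P$ and $\QH=\frac12(\one+J\VH^0)$, both conclusions of Lemma~\ref{lem-Approx} hold for $A=U_F$ and for $A=\QH$. One can thus integrate over the orbits and let $\ell\to\infty$ as in the proof of Theorem~\ref{theo-MG}.
\hfill $\Box$

\appendix

\section{Distances in the presence of random cubes}
\label{app-Percolation}

The following estimate is a Peierls type count of chains of disjoint cubes, of a kind that is common in continuum percolation \cite{MR}.

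\begin{lemma}
\label{lem-Percolation}
Let $\PM$ be a product measure and let $\Bb_{y,\ell}$ be events with property {\rm (i)} of {\rm Lemma~\ref{lem-Local}}. There is an $\ell_0$, depending only on $d$, $C_0$ and $c_0$, for which the following holds. Call $\Lambda_\ell(y)$ bad if $\ell\geq\ell_0$ and $\Bb_{y,\ell}$ occurs. Then for every $x_0\in\ZM^d$ there is a random $1$-Lipschitz function $\varphi:\ZM^d\to[0,\infty)$ which vanishes at $x_0$, is constant on each bad cube and satisfies
$$
\PM\big(\varphi(x)\leq\tfrac12|x-x_0|\big)\;\leq\;e^{-c_0|x-x_0|/36}\;,
\qquad x\in\ZM^d\;.
$$
\end{lemma}

\noindent {\bf Proof.} Choose $\ell_0$ so large that
$$
\epsilon\;=\;C_0\sum_{\ell\geq\ell_0}e^{-c_0\ell/3}\sum_{y\in\ZM^d}e^{-c_0|y|/36}\;\leq\;\frac12\;.
$$
Define
$$
\varphi(x)\;=\;\min\;\sum_{j=0}^m\dist(\Delta_j,\Delta_{j+1})\;,
$$
where $\Delta_0=\{x_0\}$, $\Delta_{m+1}=\{x\}$, and the minimum runs over $m\geq0$ and all bad cubes $\Delta_1,\ldots,\Delta_m$. It is attained because the sums are non-negative integers. Clearly $\varphi(x_0)=0$ and $\varphi$ is $1$-Lipschitz. If $x$ and $x'$ lie in one bad cube, then appending this cube to a chain for $x$ shows $\varphi(x')\leq\varphi(x)$. So $\varphi$ is constant on that cube.

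Suppose now that $n=|x-x_0|\geq1$ and $\varphi(x)\leq\frac n2$, and take a minimizing chain. Go through its cubes in order of decreasing size, and select a cube if it is disjoint from those selected before. Each cube of the chain is then contained in $\Lambda_{3\ell}(y)$ for some selected $\Lambda_\ell(y)$. Replace it by this enlarged cube, and then erase the loops of the resulting chain. Neither step increases the sum of the distances. One obtains pairwise disjoint bad cubes $\Lambda_{\ell_j}(y_j)$, $j=1,\ldots,m$, such that, with $y_0=x_0$, $y_{m+1}=x$ and $\lambda=\ell_1+\cdots+\ell_m$,
$$
n\;\leq\;\sum_{j=1}^{m+1}|y_j-y_{j-1}|\;\leq\;\frac n2+6\lambda\;.
$$
It follows that $m\geq1$, and that both $n$ and the sum in the middle are at most $12\lambda$.

For given data $(y_j,\ell_j)_{j=1,\ldots,m}$ with these properties, the events $\Bb_{y_j,\ell_j}$ are independent. The probability that all of them occur is at most
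$$
C_0^m\,e^{-c_0\lambda}\;\leq\;e^{-c_0n/36}\prod_{j=1}^mC_0\,e^{-c_0\ell_j/3}\,e^{-c_0|y_j-y_{j-1}|/36}\;.
$$
Summing over all such data gives at most $e^{-c_0n/36}\sum_{m\geq1}\epsilon^m\leq e^{-c_0n/36}$.
\hfill $\Box$

\begin{thebibliography}{99}

\bibitem{Agm} S.~Agmon, {\sl Lectures on exponential decay of solutions of second-order elliptic equations}, (Princeton University Press, 1982).

\bibitem{Aiz} M.~Aizenman, {\sl Localization at weak disorder: some elementary bounds}, Rev. Math. Phys. {\bf 6}, 1163--1182 (1994).

\bibitem{AG} M.~Aizenman, G.~M.~Graf, {\sl Localization bounds for an electron gas}, J. Phys. A {\bf 31}, 6783--6806 (1998).

\bibitem{AM} M.~Aizenman, S.~Molchanov, {\sl Localization at large disorder and at extreme energies: an elementary derivation}, Commun. Math. Phys. {\bf 157}, 245--278 (1993).

\bibitem{AQ} H.~Ammari, J.~Qiu, {\sl Bulk-edge correspondence for finite two-dimensional ergodic disordered systems}, arXiv:2512.11092.

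\bibitem{ASV} J.~C.~Avila, H.~Schulz-Baldes, C.~Villegas-Blas, {\sl Topological invariants of edge states for periodic two-dimensional models}, Math. Phys. Anal. Geom. {\bf 16}, 137--170 (2013).

\bibitem{BY} S.~Becker, M.~Yang, {\sl Don't mind the gap: absolutely continuous edge spectrum in a mobility gap}, arXiv:2609.25000.

\bibitem{BES} J.~Bellissard, A.~van Elst, H.~Schulz-Baldes, {\sl The noncommutative geometry of the quantum Hall effect}, J. Math. Phys. {\bf 35}, 5373--5451 (1994).

\bibitem{BSS} A.~Bols, J.~Schenker, J.~Shapiro, {\sl Fredholm homotopies for strongly-disordered 2D insulators}, Commun. Math. Phys. {\bf 397}, 1163--1190 (2023).

\bibitem{BGO} G.~Br\"aunlich, G.~M.~Graf, G.~Ortelli, {\sl Equivalence of topological and scattering approaches to quantum pumping}, Commun. Math. Phys. {\bf 295}, 243--259 (2010).

\bibitem{CT} J.~M.~Combes, L.~Thomas, {\sl Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Commun. Math. Phys. {\bf 34}, 251--270 (1973).

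\bibitem{EGS} A.~Elgart, G.~M.~Graf, J.~H.~Schenker, {\sl Equality of the bulk and edge Hall conductances in a mobility gap}, Commun. Math. Phys. {\bf 259}, 185--221 (2005).

\bibitem{FL} D.~S.~Fisher, P.~A.~Lee, {\sl Relation between conductivity and transmission matrix}, Phys. Rev. B {\bf 23}, 6851--6854 (1981).

\bibitem{FHA} I.~C.~Fulga, F.~Hassler, A.~R.~Akhmerov, {\sl Scattering theory of topological insulators and superconductors}, Phys. Rev. B {\bf 85}, 165409 (2012).

\bibitem{GS} G.~M.~Graf, J.~Shapiro, {\sl The bulk-edge correspondence for disordered chiral chains}, Commun. Math. Phys. {\bf 363}, 829--846 (2018).

\bibitem{KRS} J.~Kellendonk, T.~Richter, H.~Schulz-Baldes, {\sl Edge current channels and Chern numbers in the integer quantum Hall effect}, Rev. Math. Phys. {\bf 14}, 87--119 (2002).

\bibitem{MW} C.~Mahaux, H.~A.~Weidenm\"uller, {\sl Shell-model approach to nuclear reactions}, (North-Holland, Amsterdam, 1969).

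\bibitem{MR} R.~Meester, R.~Roy, {\sl Continuum percolation}, (Cambridge University Press, 1996).

\bibitem{PBO} Y.~Peng, Y.~Bao, F.~von Oppen, {\sl Boundary Green functions of topological insulators and superconductors}, Phys. Rev. B {\bf 95}, 235143 (2017).

\bibitem{Pro} E.~Prodan, {\sl A computational non-commutative geometry program for disordered topological insulators}, (Springer, 2017).

\bibitem{PLB} E.~Prodan, B.~Leung, J.~Bellissard, {\sl The non-commutative $n$th-Chern number $(n\geq1)$}, J. Phys. A {\bf 46}, 485202 (2013).

\bibitem{PS} E.~Prodan, H.~Schulz-Baldes, {\sl Bulk and boundary invariants for complex topological insulators: from $K$-theory to physics}, (Springer, 2016).

\bibitem{SSt} H.~Schulz-Baldes, T.~Stoiber, {\sl Harmonic analysis in operator algebras and its applications to index theory and topological solid state systems}, (Springer, 2022), arXiv:2206.07781.

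\bibitem{ST} H.~Schulz-Baldes, D.~Toniolo, {\sl Dimensional reduction and scattering formulation for even topological invariants}, Commun. Math. Phys. {\bf 381}, 119--142 (2021), arXiv:1811.11781.

\bibitem{Sto} T.~Stoiber, {\sl A spectral localizer approach to strong topological invariants in the mobility gap regime}, arXiv:2410.22214.

\end{thebibliography}

\end{document}
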